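# Sharp threshold for the winding number instability in the strongly dispersive Complex Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-dimensional Complex Ginzburg-Landau equation has a winding number instability in its phase-turbulence regime, and we determine its threshold for large linear and small nonlinear dispersion. On a ring of length $L$ the critical winding number is asymptotically $L/(2\sqrt2\,\pi)$. Below it, perturbed plane waves never develop defects, even when exponentially many sidebands are unstable. Above it, weak noise causes phase slips, and we obtain the decay time and the final winding number. We also prove that the band of conserved winding numbers is empty in a region of large nonlinear dispersion.

---

Topological invariants offer one of the few ways of classifying the disordered states of an extended nonequilibrium system. A standard example is the winding number in the Phase Turbulence (PT) regime of the Complex Ginzburg-Landau Equation (CGLE) [1,2]. Montagne, Hernández-García and San Miguel [3] found numerically that it is conserved only below a critical value $\nu_c$. Larger winding numbers decayed at a rate that extrapolated linearly to zero at $\nu_c$, and the conserved band closed at the transition to Defect Turbulence (DT). In this Letter we prove a version of each of these statements for strong linear dispersion, and we calculate $\nu_c$.

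We consider

$$A_t=A+(1+ic_1)A_{xx}-(1+ic_2)|A|^2A \tag{1}$$

with period $L$ and $c_1>0$. Solutions are global and are smooth for $t>0$ (see, e.g., [4]). A *defect* is a zero of $A$. The winding number $\nu=(2\pi)^{-1}\int_0^L\partial_x\arg A\,dx$ can change only at a defect. For $k=2\pi\nu/L\in(-1,1)$ there is a plane wave

$$A_k=a\,e^{ikx-i(c_1k^2+c_2a^2)t},\qquad a=\sqrt{1-k^2}.$$

Beyond the Benjamin-Feir (BF) line, that is for $1+c_1c_2<0$, all these waves are linearly unstable on long rings. We call $\nu$ *stable* if every sufficiently small perturbation of $A_k$ remains free of defects for all time.

Our knowledge of $\nu_c$ in the PT regime comes from simulations [3,5] and from numerical continuation of modulated waves [6]. The closest theorem is due to van Baalen [7]. It excludes defects for $\nu=0$, even perturbations and $c_1^2<1/2$, close to the BF line and for $L\lesssim|1+c_1c_2|^{-37/64}$. Phase slips were established for the real equation in [8].

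Kostianko, Titi and Zelik [4] showed that (1) becomes gradient-like when $c_1\to\infty$ at fixed $L$. In their averaged system a single mode loses stability at $k^2=1/2$, so this number is not new as a linear threshold. In that limit, however, no BF-unstable sideband fits on the ring and there is no PT. We show that the same number separates conservation from decay of $\nu$ when every plane wave is unstable.

To state the results, let $|\xi|_1$ be the sum of the moduli of the Fourier coefficients of $\xi$. Fix $0<\eta\le1/100$ and put

$$\delta=|c_2|^{1/2}+c_1^{-1/3},\qquad N=\exp(c\,\delta^{-2/5}).$$

Unless stated otherwise, the positive constants $c,C,\delta_0$ depend only on $\eta$.

**Theorem 1 (conservation).** *Let $\delta\le\delta_0$ and $k^2\le\frac12-\eta$. Let $A=A_k(1+\xi)$ at $t=0$, where either $|\xi|_1\le\delta^4$ or $\sup|\xi|+c_1\sup|\xi_{xx}|\le\delta^4$. Then, for every $L$,*

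$$\big||A(x,t)|-a\big|\le C\delta^2\qquad\text{for }0\le t\le N .$$

*If $L\le\sqrt{c_1}\,N$, this holds for all $t\ge0$, and $\nu$ is stable.*

**Theorem 2 (decay).** *Let $\delta\le\delta_0$ and $\frac12+\eta\le k^2<1$.*

*(a) For every $L$ and every sufficiently small constant $\sigma\ne0$, the solution starting from $A_k+\sigma$ converges to the orbit of the uniform oscillation. In particular $\nu$ is not stable.*

*(b) Suppose that the fastest growing sideband of $A_k$ is unique, and let $k_f$ be its dominant wavenumber. Then $|k_f|\le C/c_1$. For $L\le c\,c_1$ uniqueness is automatic and $k_f=0$. For every $\xi$ with $|\xi|_1<\infty$ outside a subspace of real codimension two, the solution starting from $A_k(1+\sigma\xi)$ has its first defect at time*

$$t=\Gamma^{-1}\ln(1/\sigma)+O(1)\quad(\sigma\to0^+),\qquad \Gamma=2k^2-1+O(c_1^{-2}). \tag{2}$$

*If $L\le\sqrt{c_1}\,N$, the last defect also obeys (2), and afterwards $\nu=k_fL/2\pi$ forever.*

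**Theorem 3 (closing of the band).** *There is an absolute constant $C$ such that no winding number is stable if $c_2\le-C$, $c_1\ge Cc_2^2$ and $L\ge C\sqrt{c_1}$.*

Theorem 2(b) applies almost surely to a smooth Gaussian perturbation with nondegenerate Fourier modes. Since $\eta$ is arbitrary, Theorems 1 and 2 give

$$\frac{2\pi\nu_c}{L}\longrightarrow\frac1{\sqrt2}\qquad\text{as }\delta\to0,\ L\to\infty,\ L\le\sqrt{c_1}\,e^{\delta^{-1/3}} . \tag{3}$$

Here $c_1c_2$ may be arbitrarily negative.

In order to prove Theorem 1 we first bound the slope of a forced phase equation. The strategy consists of a Hopf-Lax comparison, a doubling argument and a local energy bound. It is the one used by Li, Ke, Qiu and Zhang [9] for the Kuramoto-Sivashinsky equation. The doubling argument is due to Khanin, Khmelev and Sobolevskiĭ [10], and the link between the energy inequality and viscosity solutions goes back to [11]. We need a periodic version with arbitrary bounded forcing, and prove it in full. Letters introduced inside a proof are local to it.

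**Lemma 1.** *For each $M_0$ there is $c_0>0$ with the following property. Let $h$ be a $\Lambda$-periodic classical solution, smooth in $x$, of*

$$h_t+h_x^2+h_{xxxx}=f,\qquad h(x,0)=0,\qquad 0\le t\le T,$$

*with $|h_x|\le1$, $|h_{xx}|\le M_0$ and $|f|\le d$. If $d^{2/5}\ln(2+\min(\Lambda,T))\le c_0$, then $|h_x|\le1/2$.*

*Proof.* Extend $h$ and $f$ by zero to $t<0$, and put $\mu=d^{4/5}\le1$.

*Step 1: a weighted energy.* Fix $x_0$, $t_0$ and $\ell\ge\ell_0$, where $\ell_0$ is a large absolute constant. For $t\le T$ with $s=t_0-t\ge\ell$, define

$$z=x-x_0,\quad w=h+\frac{z^2}{4s},\quad u=w_x,\quad G=e^{-w/\ell},\quad Z=\int_{\mathbb R}G\,dx .$$

Then $w_t-(z/s)w_x+w_x^2+w_{xxxx}=f$. Brackets denote averages with density $G/Z$, so integration by parts reads $\langle g_x\rangle=\langle ug\rangle/\ell$.

Let $E=\langle u^2\rangle$, $Q=\langle u^4\rangle$ and $H=\langle u_{xx}^2\rangle$. Differentiating in time and integrating by parts gives

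$$(\ln Z)'=-\frac1s+\frac{E-\langle f\rangle}{\ell}+\frac{\langle uu_{xx}\rangle}{\ell^2}, \tag{4}$$

$$\begin{aligned}E'={}&\frac{2E}s-\frac{E^2}\ell-\frac Q{3\ell}-2H\\
&+\frac4\ell\langle uu_xu_{xx}\rangle-\frac{\langle u^3u_{xx}\rangle+E\langle uu_{xx}\rangle}{\ell^2}\\
&+\frac{\langle u^2f\rangle+E\langle f\rangle}\ell-2\langle u_xf\rangle .\end{aligned}\tag{5}$$

The same rule gives

$$3\langle u^2u_x^2\rangle=-\langle u^3u_{xx}\rangle+\frac{\langle u^6\rangle}{5\ell^2},\qquad \langle u_x^2\rangle=-\langle uu_{xx}\rangle+\frac Q{3\ell^2}.$$

By the Hölder and Young inequalities, the second line of (5) is at most $H/2+C\ell^{-4}\langle u^6\rangle$. The third line is at most

$$\frac{2d(E+\sqrt Q)}\ell+2d(EH)^{1/4}\le\frac H2+\frac Q{6\ell}+\frac{E^2}{4\ell}+C\ell\mu^2 .$$

For $|z|\le8s$ we have $|u|\le5$. For $|z|>8s$ we have $|u|\le|z|/s$ and $G\le G(x_0)e^{-|z|/\ell}$. Integration over $|z|\le\ell$ gives $Z\ge c\ell G(x_0)$. Hence $\langle u^6\rangle\le25Q+C(\ell/s)^6$. For large $\ell_0$ it follows that

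$$E'+H+\frac{E^2}{2\ell}\le C\ell\,(s^{-1}+\mu)^2. \tag{6}$$

For $t\le0$ the weight is Gaussian and $E=\ell/(2s)$. A large multiple of $\ell(s^{-1}+\mu)$ increases with $t$ and is a supersolution of (6). Therefore

$$E\le C\ell\,(s^{-1}+\mu). \tag{7}$$

*Step 2: the Hopf-Lax formula.* Take $\ell=\ell_0$ and $t_0\le T$, and consider the time interval $[t_0-s,t_0-\ell_0]$. There (6) and (7) give $\int H\,dt\le C(1+\mu s)$. By (4), $\ln Z$ changes by at most $C(\ln s+\mu s)$.

A minimizer of $w$ has $|z|\le2s$, so the bounds on $u$ and $G$ above give $-\ell_0\ln Z=\min w+O(\ln s)$. At time $t_0-\ell_0$ we have $\min w=h(x_0,t_0)+O(1)$. This follows from $|h_x|\le1$ and from testing the equation against a fixed bump function. Thus, for all $x$, $t\le T$ and $s\ge\ell_0$,

$$\Big|h(x,t)-\min_{x'}\Big[h(x',t-s)+\frac{(x-x')^2}{4s}\Big]\Big|\le C(\ln s+\mu s). \tag{8}$$

*Step 3: doubling.* Let $S$ be large, depending only on $M_0$, and let $n_*=\lceil\log_2(2+\min(\Lambda,T))\rceil$. Choose $c_0$ so that $n_*\sqrt\mu\le S^{-1/2}$.

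Start from any $(x_0,t_0)$ with $t_0\le T$. Put $s_n=2^nS$ and $t_{n+1}=t_n-s_n$. Let $x_{n+1}$ be a minimizer in (8) for $(x_n,t_n,s_n)$, and put $v_n=(x_n-x_{n+1})/s_n$. Comparing two consecutive steps with a single step of length $3s_n$ gives

$$\tfrac16s_n(v_n-v_{n+1})^2\le C(\ln s_n+\mu s_n).$$

If $\Lambda\le T$, periodicity gives $|x_n-x_{n+1}|\le\Lambda/2$, so $|v_{n_*}|\le1/S$. If $T<\Lambda$, then $t_{n_*+1}<0$ and $v_{n_*}=0$. Summing the differences gives $Sv_0^2\le C\ln S$ in both cases.

Now use $x_1$ as a competitor in (8) at another point $x$. This bounds $h(x,t_0)-h(x_0,t_0)$ from above. Since both points are arbitrary,

$$|h(x,t)-h(x',t)|\le\frac{(x-x')^2}{2S}+C\ln S . \tag{9}$$

*Step 4: the pointwise bound.* At a given $(x_0,t)$ apply Step 1 with $s=S/4$ and $\ell=\ln S$. By (9), $Z\le C\sqrt{S\ell}\,G(x_0)$. Also $G\ge cG(x_0)$ for $|z|\le1$. Since $\mu\le1/S$, (7) yields

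$$\int_{|z|\le1}u^2dx\le C(\ln S)^{3/2}S^{-1/2}.$$

But $u(x_0)=h_x(x_0)$ and $|u_x|\le M_0+1$. For large $S$ this forces $|h_x(x_0)|\le1/2$. ∎

We now connect the CGLE to this phase equation. The estimates must be uniform in $L$ and must survive the loss of smoothing as $c_1\to\infty$.

*Proof of Theorem 1.* Write $A=A_kB$, $\tau=2a^2t$ and $y=\sqrt{2a^2/c_1}\,(x-2kc_1t)$. Then

$$B_\tau=\mathcal LB-\tfrac12(1+ic_2)(|B|^2-1)B,\qquad \mathcal L=(i+\epsilon)\partial_y^2+i\gamma\partial_y, \tag{10}$$

with $\epsilon=1/c_1$ and $\gamma=k\sqrt{2\epsilon}/a$. With $\lambda=\sqrt\delta$ we have $|c_2|\le\lambda^4$, $\epsilon\le\lambda^6$ and $|\gamma|\le2\lambda^3$.

*Step 1: the norm.* Let $D=-i\partial_y$. Take a smooth even $\chi\ge0$, supported in $[-1,1]$, with $\sum_n\chi(p-n)=1$. We use the norm of the modulation space $M^{\infty,1}$ [12],

$$\|v\|=\sum_{n\in\mathbb Z}\sup_y|\chi(D-n)v| .$$

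It has the following properties, with constants independent of the period.

(i) We have $\sup|v|\le\|v\|\le|v|_1$ and $\|v\|\le C\sup(|v|+|v_{yy}|)$. Also $\|uv\|\le C\|u\|\|v\|$, since the product of two frequency blocks meets at most five blocks.

(ii) The kernel of a symbol $m$ has $L^1$ norm at most $C\|m\|_{L^2}^{1/2}\|m'\|_{L^2}^{1/2}$. Hence $m(D)$ has norm at most $C\sup_n\|e^{ib_np}m\|_{C^1[n-2,n+2]}$ for any real $b_n$, because $e^{ib_nD}$ is a translation.

(iii) If $m$ is smooth and compactly supported, then $\|[m(D),g]v\|\le C_m\|g_y\|\|v\|$. To see this, write $m(D)$ as a convolution and use $\|g(\cdot-s)-g\|\le|s|\,\|g_y\|$.

The symbol of $\mathcal L-\frac12$ has real part $-\omega(p)$, where

$$\omega(p)=\epsilon\Big(p+\frac\gamma{2\epsilon}\Big)^2+\frac{1-2k^2}{2a^2}\ge\eta .$$

This is where the threshold $k^2=1/2$ enters. Since $|\omega'|\le2\sqrt\omega$, property (ii) with $b_n=2n\tau$ gives

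$$\|e^{\tau(\mathcal L-1/2)}v\|\le Ce^{-\eta\tau/2}\|v\|. \tag{11}$$

*Step 2: extraction of a phase.* Let $K(p)\in[0,1]$ be smooth and even, equal to $1$ for $|p|\le1/4$ and to $0$ for $|p|\ge1/2$. Let $R$ be real, smooth, even and compactly supported, with

$$R(p)=\frac{2p^2}{1+\sqrt{1-4p^4}},\qquad\text{so that}\quad R=p^2(1+R^2),\qquad |p|\le3/5. \tag{12}$$

We also write $K,R$ for $K(D),R(D)$. Given $B$, define a real trigonometric polynomial $\theta$, with frequencies $|p|\le1/2$, by the ordinary differential equation

$$\theta_\tau+D^2R\theta+K(\theta_y^2)=F:=K\,\mathrm{Im}(e^{-i\theta}B),\qquad\theta(0)=0. \tag{13}$$

Define $r,z,v$ by

$$r=1+R\theta-\gamma\theta_y,\qquad B=re^{i\theta}+z,\qquad v=e^{-i\theta}z .$$

Then $F=K\,\mathrm{Im}\,v$ and $\|z(0)\|\le C\lambda^8$. Suppose that on some interval $[0,\tau_*]$

$$|\theta_y|\le\lambda^3,\qquad\|z\|\le M\lambda^8 . \tag{14}$$

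We shall improve both bounds by a factor of two. The constant $M$ is fixed below, and $\delta_0$ is then chosen so that $M\lambda\le1$. Until then, all constants are independent of $M$, and $O(\cdot)$ refers to $\|\cdot\|$.

On frequencies $|p|\le1/2$, the kernel bound in (ii) shows that $\partial_y^je^{-sD^2R}$ has sup-norm operator bound $C_j(1+s)^{-j/4}$. Apply Duhamel's formula over a time $\lambda^{-4}$, extending $\theta$ and $F$ by zero to negative times. This gives

$$\sup|\partial_y^{j+1}\theta|\le C\lambda\sup|\partial_y^j\theta|+C\lambda^{-2}\sup|\partial_y^{j-1}(\theta_y^2)|+CM\lambda^8\!\int_0^{\lambda^{-4}}\!(1+s)^{-\frac{j+1}4}ds .$$

By induction,

$$|\partial_y^j\theta|\le C\lambda^{j+2}\quad(1\le j\le5),\qquad|\partial_y^6\theta|\le CM\lambda^8. \tag{15}$$

Thus $e^{\pm i\theta}=O(1)$, $r-1=O(\lambda^4)$, $r_y=O(\lambda^5)$ and $\theta_\tau=O(\lambda^6)$. Both $R$ and $1-K$ vanish to second order at $p=0$, so $R(\theta_y^2)$ and $(1-K)(\theta_y^2)$ are $O(\lambda^8)$.

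Insert $re^{i\theta}$ in (10), subtract the left side from the right, and multiply by $e^{-i\theta}$. By (12) and (13), the real and imaginary parts of this residual are

$$(D^2-R)\theta-R\theta_\tau+O(\lambda^8)=-RF+O(\lambda^8),$$

$$-D^2R\theta-\theta_y^2-\theta_\tau+O(\lambda^8)=-F+O(\lambda^8).$$

Expanding the cubic term about $re^{i\theta}$, we obtain

$$z_\tau=\mathcal Lz-e^{i\theta}\big[\mathrm{Re}\,v+(R+i)K\,\mathrm{Im}\,v\big]+O(\lambda^8). \tag{16}$$

*Step 3: bounded frequencies.* Let $\Pi=K(D/p_0)$, with $p_0\ge2$ to be chosen depending only on $\eta$. Rewrite (16) for $v$ and apply $\Pi$. Every term containing $\epsilon$, $\gamma$ or a derivative of $\theta$ becomes $O(\lambda^8)$; here we use $\theta_yv_y=(\theta_yv)_y-\theta_{yy}v$.

The pair $(\mathrm{Re}\,\Pi v,\mathrm{Im}\,\Pi v)$ therefore solves a linear system with forcing $O(\lambda^8)$ and symbol

$$\begin{pmatrix}-1&p^2-RK\\-p^2&-K\end{pmatrix}.$$

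The trace is at most $-1$, and the determinant $p^4+K(1-p^2R)$ is positive for every $p$. On a compact range of $p$, the matrix exponential and its $p$-derivative thus decay exponentially. By (ii), $\|\Pi v\|\le C\lambda^8$.

*Step 4: high frequencies.* Put $\zeta=(1-\Pi)z$ and $g=e^{2i\theta}$. From (16), property (iii) and $(1-\Pi)K=0$,

$$(\partial_\tau-\mathcal L+\tfrac12)\zeta=-\tfrac12g\bar\zeta+O(\lambda^8).$$

The term $g\bar\zeta$ is not small, but it is nonresonant and can be removed. Let $J$ have symbol $p^{-2}[1-K(2p/p_0)]$. Its norm is at most an absolute constant times $p_0^{-2}$.

Set $\psi=J\bar\zeta$, so that $-\psi_{yy}=\bar\zeta$ and $\|\psi_y\|\le C\|\zeta\|$. The conjugate of the equation for $\zeta$ gives

$$(\partial_\tau-\mathcal L+\tfrac12)(g\psi)=2ig\bar\zeta-\tfrac12gJ(\bar g\zeta)+O(\lambda^8).$$

Hence

$$(\partial_\tau-\mathcal L+\tfrac12)\big(\zeta-\tfrac i4g\psi\big)=\tfrac i8gJ(\bar g\zeta)+O(\lambda^8).$$

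By (11), $\sup_\tau\|\zeta\|\le C_\eta p_0^{-2}\sup_\tau\|\zeta\|+C_{\eta,p_0}\lambda^8$. We fix $p_0$ large enough to absorb the first term on the right.

*Step 5: closing the argument.* Since $z=\zeta+e^{i\theta}\Pi v+[\Pi,e^{i\theta}]v$, Steps 3 and 4 give $\|z\|\le C_*\lambda^8$, with $C_*$ independent of $M$. Take $M=2C_*$.

Next write $\theta(y,\tau)=\lambda^2h(\lambda y,\lambda^4\tau)$. Then $h$ solves the equation of Lemma 1 with

$$\lambda^6f=F+(1-K)(\theta_y^2)-D^4R^2\theta .$$

By (14) and (15), the slope of $h$ is at most $1$, its second derivative is at most $C$, and $|f|\le CM\delta$. Its period is at most $L/\sqrt{c_1}$, and its time variable is at most the original time $t$.

If the constant $c$ in $N$ is small, Lemma 1 gives $|\theta_y|\le\lambda^3/2$ as long as $\min(L/\sqrt{c_1},t)\le N$. By continuity, (14) holds throughout that range. Finally, $|B|=|r+v|=1+O(\lambda^4)$. ∎

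We turn to the decay of large winding numbers. By reflection we may take $k>0$. The next lemma uses the resonant system of [4], with an error bound that holds for all times.

**Lemma 2.** *Let $\frac12+\eta\le k^2<1$, $|k_f|\le\sqrt\eta/2$, $q=k-k_f$ and $k_m=k-mq$. Let $\rho=(1+c_2^2)/c_1$ be small, depending only on $\eta$. Suppose that initially $A=\sum_mu_me^{ik_mx}$, with*

$$|u_0|^2\le a^2+\eta/2,\qquad 0<|u_1|\le1,\qquad\sum_{m\ne0,1}|u_m|\le|u_1|/2 .$$

*Then $A$ converges in $|\cdot|_1$ to the circle of phase shifts of $A_{k_f}$. The convergence is uniform over data with $|u_1|$ bounded below.*

*Proof.* The coefficients obey $u_m'=\Lambda_mu_m+P_m(u)$, where $\Lambda_m=1-(1+ic_1)k_m^2$ and $P$ is the cubic term. For $m=j-l+n$, the number $\Delta=\Lambda_j+\bar\Lambda_l+\Lambda_n-\Lambda_m$ has imaginary part $2c_1q^2(j-l)(n-l)$, and $q>1/2$. Define

$$b=u+T(u),\qquad T_m=(1+ic_2)\sum_{j-l+n=m,\ l\ne j,n}\frac{u_j\bar u_lu_n}\Delta .$$

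Then

$$b_m'=\Lambda_mb_m+P^0_m(b)+\mathcal R_m,\qquad P^0_m(b)=-(1+ic_2)(2S-|b_m|^2)b_m,$$

where $S=\sum|b_n|^2$ and $\mathcal R=P^0(u)-P^0(b)+T'(u)P(u)$.

On $|u|_1\le7$, the maps $T$ and $\mathcal R$ have Lipschitz constant at most $C\rho$. Both vanish on every state with a single nonzero mode. Put $X=|b_0|$, $Y=|b_1|$, $W=\sum_{m\ne0,1}|b_m|$ and $U=X+W$. It follows that

$$|\mathcal R|_1\le C\rho\min(Y+W,\,U).$$

The data lie in the interior of the region $X^2\le a^2+\eta$, $W\le Y\le2$. While $b$ stays there, $|b|_1\le5$, so $|u|_1\le6$ by continuity.

Let $G=1-k_f^2-2S+Y^2$. We have $k_m^2-k_f^2\ge1/4$ for $m\ne0,1$, and $k^2-a^2\ge2\eta$. In the region, the one-sided derivatives therefore satisfy

$$\begin{aligned}X'&\le(a^2-X^2)X+C\rho,&\qquad |Y'-GY|&\le C\rho\min(Y,U),\\ W'&\le(G-\tfrac14)W+C\rho Y,&U'&\le(G-\tfrac34\eta+C\rho)U .\end{aligned}$$

Since $G\le1-Y^2$, the first three inequalities show that the region is invariant for small $\rho$ and that $Y$ stays positive. The second and fourth give $U/Y\le3e^{-\eta t/2}/Y(0)$. Finally,

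$$(Y^{-2})'=2-2\big[1-k_f^2+O(U/Y)\big]Y^{-2}.$$

Thus $U\to0$ and $Y^2\to1-k_f^2$, with the stated uniformity. Since $|T(u)|_1\le C\rho U$, the same conclusion holds for $u$. ∎

*Proof of Theorem 2.* Part (a) is Lemma 2 with $k_f=0$.

For (b), write $A=A_k(1+v)$ in the frame moving with velocity $2kc_1$. Linearize with $v=\alpha e^{-iqx}+\bar\beta e^{iqx}$ and $q>0$. The matrix acting on $(\alpha,\beta)$ is

$$-(q^2+a^2)I+\begin{pmatrix}\zeta&-(1+ic_2)a^2\\-(1-ic_2)a^2&-\zeta\end{pmatrix},\qquad\zeta=2kq-i\Omega,\quad\Omega=c_1q^2+c_2a^2 .$$

Let $\kappa=a^2\sqrt{1+c_2^2}$ and $\Theta=\sqrt{\zeta^2+\kappa^2}$, with $X=\mathrm{Re}\,\Theta>0$. Separating real and imaginary parts gives

$$X^2-4k^2q^2=\frac{\kappa^2X^2}{X^2+\Omega^2}. \tag{17}$$

One eigenvalue is damped. The other has real part

$$\Gamma(q)=2k^2-1-(k-q)^2+(X-2kq),\qquad0\le X-2kq\le\min(\kappa,\kappa^2X/\Omega^2).$$

The value $q=k$ is allowed on the ring, and $\Gamma(k)\ge2k^2-1\ge2\eta$. For $q\le\eta/2$ we have $\Gamma(q)\le\eta+c_2^2/2<2\eta$. For $q\ge\eta/2$ we have $X-2kq\le C/c_1^2$. The mode $q=0$ does not grow.

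So every maximizing $q$ has $k_f=k-q=O(1/c_1)$, and the maximal rate $\Gamma$ is as in (2). For $L\le c\,c_1$ the only such allowed $k_f$ is zero. The imaginary parts of $\Theta$ and $\zeta$ have the same sign, so the growing eigenvector satisfies $|\beta/\alpha|=\kappa/|\Theta+\zeta|\le C/c_1$.

Assume now that the maximizer $q$ is unique and that $\xi$ has nonzero projection on this eigenvector. The latter condition excludes a subspace of real codimension two. From here on, constants may depend on all the data except $\sigma$ and a small number $d$.

The linear semigroup is bounded by $Ce^{\Gamma t}$ in $|\cdot|_1$. On modes that are not multiples of $q$, it is bounded by $Ce^{\Gamma't}$ with $\Gamma'<\Gamma$. Define $t_\sigma$ by $\sigma e^{\Gamma t_\sigma}=d$. For $t\le t_\sigma$, Duhamel's formula and a continuity argument give $|v|_1\le C\sigma e^{\Gamma t}$, so there is no defect. They also show that $v$ differs from its linear evolution by at most $C\sigma^2e^{2\Gamma t}$.

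Split $v=v^\parallel+v^\perp$, where $v^\parallel$ contains the multiples of $q$. These modes form an algebra, so the $\perp$ part of the nonlinearity is at most $C|v|_1|v^\perp|_1$. Gronwall's inequality gives $|v^\perp(t_\sigma)|_1\le C\sigma e^{\Gamma't_\sigma}\to0$.

Meanwhile $v^\parallel(t_\sigma)$ is the growing eigenmode, with amplitude a fixed multiple of $d$, plus $O(d^2)+o(1)$. For small fixed $d$, the state $A_k(1+v^\parallel)$ therefore satisfies the hypotheses of Lemma 2, with $|u_1|$ bounded below.

By Lemma 2 and continuous dependence, the full solution comes within relative distance $\delta^4$ of a phase shift of $A_{k_f}$ at a time $t_\sigma+O(1)$. Its winding number has then changed, which proves (2). For $L\le\sqrt{c_1}N$, Theorem 1 excludes any later defect. ∎

It remains to show that the band closes. The defects will come from the zeros of the Akhmediev breather [13].

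*Proof of Theorem 3.* For $k^2\ge3/4$, apply Lemma 2 with $\eta=1/100$ and $k_f=0$. For $k^2\le3/4$, put $b=-c_2$, $A=A_kB$, $\tau=ba^2t$ and $y=a\sqrt{b/c_1}\,(x-2kc_1t)$. Then

$$B_\tau=(i+\epsilon)B_{yy}+i\gamma B_y+(i-b^{-1})(|B|^2-1)B,$$

with $\epsilon=1/c_1$ and $\gamma^2/(4\epsilon)\le3/b$. The ring has an allowed $y$-wavenumber $p$ close to $1$. Restrict to period $2\pi/p$ and rescale that period to $2\pi$. For large $C$, the parameters $(\epsilon,\gamma,b^{-1},p)$ are as close as we wish to $(0,0,0,1)$.

At the limiting values the equation has the solution

$$B_0=\frac{\sqrt2\sinh\tau-i\cos y}{\cos y-\sqrt2\cosh\tau}=1+\sqrt2(1+i)e^\tau\cos y+O(e^{2\tau})\qquad(\tau\to-\infty).$$

It has a nondegenerate zero at $(y,\tau)=(\pi/2,0)$.

Write the equation for $v=B-1$ as $v_\tau=\mathcal Mv+P(v)$, with $P$ at least quadratic. The Hermitian part of each $2\times2$ Fourier block of $\mathcal M$ is at most $3/b+\sqrt{1+b^{-2}}\le5/4$. Thus $e^{\tau\mathcal M}$ is bounded in $|\cdot|_1$ by an absolute constant times $e^{5\tau/4}$. By dominated convergence it is strongly continuous in the parameters.

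The eigenvalue $1$ of the first block is simple. Hence the linear solution $\sqrt2(1+i)e^\tau\cos y$ continues to an eigenmode $v_*(\tau)$ for nearby parameters. For a fixed, sufficiently negative $\tau_0$, the map

$$v\mapsto v_*(\tau)+\int_{-\infty}^\tau e^{(\tau-s)\mathcal M}P(v(s))\,ds$$

is a uniform contraction on the set $|v(\tau)|_1\le e^{3\tau/4}$, $\tau\le\tau_0$. Its fixed point depends continuously on the parameters and equals $B_0-1$ in the limit.

Continuing this solution to $\tau=1$, we obtain a solution uniformly close to $B_0$. A zero of nonzero local degree persists under such a perturbation. The solution therefore has a defect, although it tends to the plane wave as $\tau\to-\infty$. ∎

These results make precise the analogy with the Eckhaus instability proposed in [3]. There is a sharp band of stable winding numbers, and by (2) the inverse decay time extrapolates linearly to zero at its edge. The two thresholds are nevertheless distinct. The Eckhaus band $k^2<(1+c_1c_2)/(3+c_1c_2+2c_2^2)$ closes on the BF line, whereas (3) holds on both sides of that line.

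The conserved states are also far from linearly stable. By (17), $X^2\ge\kappa^2-\Omega^2$, so every sideband with $(1+c_1^2)q^2<-2a^2(1+c_1c_2)$ grows. For small fixed $c_2<0$ and large $c_1$, the largest rings on which Theorem 1 holds for all time carry at least of order $|c_2|^{1/2}N$ unstable sidebands. Moreover, at any fixed large value of $L/\sqrt{c_1}$, Theorems 1 and 3 place the first closing of the band between two negative values of $c_2$ that do not depend on $c_1$. The PT-DT transition, defined by this closing, therefore stays a finite distance from the BF line $c_2=-1/c_1$ as $c_1\to\infty$.

Finally, the theorems have definite limits. Their constants are not evaluated, so they make no claim about the value $c_1=2.1$ simulated in [3]. They do not decide whether the defect-free states are chaotic, quasiperiodic or frozen. For $L\to\infty$ at fixed parameters, Theorem 1 gives an exponentially long lifetime rather than an infinite one.
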